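\documentclass[12pt,reqno]{amsart}

\usepackage[vmargin=1in,hmargin=1.2in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\spec}{\operatorname{spec}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Paley's inequality for convex sets in all dimensions]{Paley's inequality for convex sets in all dimensions: weighted estimates, curved bodies and Newton polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

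\begin{abstract}
We study the Fourier coefficients of a function on $\TT^d$ at the boundary of a convex set which contains its spectrum. For strictly convex sets in the plane, Yudin bounded their $\ell^2$ norm by the $L^1$ norm of the function. We extend this to every dimension for the dilates $\lambda K$ of a positively curved body, with a loss of $\lambda^{\varepsilon}$ and with any $L^s$, $s>0$, in place of $L^1$. We derive the result from a weighted $L^2$ estimate in which the weight is replaced by its geometric means over tubes. For arbitrary convex sets, we prove a bound without loss in $\ell^q$, $q>d$, for the coefficients at the extreme points. As applications, we solve an interpolation problem for bounded functions and we bound the number of vertices of the Newton polytope of an integer polynomial by a power of its $L^1$ norm.
\end{abstract}

\maketitle
{\tiny\tableofcontents}

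\section{Introduction}

Paley \cite{Paley} discovered that the Fourier coefficients of an integrable function on the circle are square summable along every lacunary sequence of positive integers, provided that they vanish on the negative integers. A geometric form of this phenomenon was found by Yudin \cite{Yudin}: if $K\subseteq\RR^2$ is closed and strictly convex and the spectrum of $f\in L^1(\TT^2)$ lies in $K$, then
\begin{equation}\label{yudin}
\Big(\sum_{v\in\partial K\cap\ZZ^2}|\hat f(v)|^2\Big)^{1/2}\leq C\|f\|_{L^1(\TT^2)}
\end{equation}
with an absolute constant $C$. Fournier \cite{Fou} gave a Hilbert space proof and also treated functions whose spectrum avoids the interior of $K$. Both proofs go through the lattice points in the order in which they lie on the curve, so both are tied to the plane. Related inequalities for Paley--Wiener spaces of convex sets in $\RR^d$, with a weighted integral over the interior in place of the boundary sum, were recently obtained by Bampouras and Perfekt \cite{BP} and by Bampouras \cite{Bam}.

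With no hypothesis on the spectrum, the left-hand side of \eqref{yudin} is the object of discrete restriction theory, which started with Cooke \cite{Cooke} and Zygmund \cite{Zyg}. For the dilates $\lambda K$ of a positively curved body in $\RR^d$, the decoupling theorem of Bourgain and Demeter \cite{BD} bounds it by $C_{\varepsilon}\lambda^{\varepsilon}\|f\|_{L^p}$ when $p\geq 2(d+1)/(d+3)$; see \cite{CDW,Lossless} for recent progress on the dependence on $\lambda$. No estimate of this kind can reach $p=1$, as the Fej\'er kernel shows. This leaves the problem of whether the hypothesis of Yudin still restores the estimate at $p=1$ when $d\geq3$. We know of no earlier result in this direction, even for balls and even with a larger finite exponent in place of $2$. We prove the following for every $d\geq2$ and every $s>0$:
\begin{itemize}
\item[$(i)$] Let $K\subseteq\RR^d$ be a convex body with $\mathcal C^2$ boundary of positive curvature. If the spectrum of $f$ lies in $\lambda K$, then the $\ell^2$ norm of $\hat f$ on $\partial(\lambda K)$ is at most $C_{\varepsilon}\lambda^{\varepsilon}\|f\|_{L^s(\TT^d)}$. The same holds for the solid paraboloid (Theorem \ref{thm-curved}). The exponent $2$ is optimal.
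\item[$(ii)$] If $q>d$, then the $\ell^q$ norm of the coefficients of any trigonometric polynomial $f$ at the vertices of its Newton polytope is at most $C\|f\|_{L^s(\TT^d)}$, where $C$ depends only on $d$, $q$ and $s$ (Theorem \ref{thm-general}).
\end{itemize}
Thus $(i)$ solves the problem for curved bodies up to the factor $\lambda^{\varepsilon}$. We do not prove the exact analogue of \eqref{yudin}, that is, $(ii)$ with $q=2$; for $d\geq3$ we leave it open. Neither do we treat Fournier's interior case.

The mechanism behind \eqref{yudin} is Jensen's inequality: $f$ is analytic along the normal direction at each boundary point, and so large values of $f$ on a small set hardly affect a single boundary coefficient. The difficulty is that the direction changes with the point, which destroys the orthogonality needed to sum the squares. Our main tool says that the two can be used at the same time:
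\begin{itemize}
\item[$(iii)$] Let the spectrum of $f\in L^2(\RR^d)$ lie on the convex side of a uniformly convex graph, and let $f_{\xi}$ be its pieces attached to caps of width $r^{-1/2}$. If $0\leq\varphi\leq\Lambda$, then $\sum_{\xi}\int|f_{\xi}|^2e^{-\varphi_{\xi}}\leq C_{\varepsilon}\Lambda^{C_{\varepsilon}}r^{\varepsilon}\int|f|^2e^{-\varphi}$, where $\varphi_{\xi}$ is an average of $\varphi$ over the tubes dual to the cap (Theorem \ref{thm-weight}).
\end{itemize}
The proof does not use decoupling. It does borrow from Bourgain and Guth \cite{BG} the treatment of caps near a hyperplane by induction on the dimension, and the way in which these caps are detected is an instance of the high-low argument of Guth, Solomon and Wang \cite{GSW}. Poisson averages of a weight along lines also appear in Cohen's work \cite{Cohen} on the Beurling--Malliavin theorem. For $(ii)$ we combine the cutting lemma of Chazelle and Friedman \cite{CF} with cut-offs by outer functions in the manner of Bourgain \cite{B84}. The principle that only the part of a weight with spectrum in a thin cone can obstruct such a cut-off is close in spirit to the structure theorem of De Philippis and Rindler \cite{DR}.

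Section \ref{sec-prel} fixes the notation and states the classical results which we quote. The weighted estimate occupies Section \ref{sec-weight}, and Section \ref{sec-torus} contains the two inequalities on the torus. We draw some consequences in Section \ref{sec-appl}. The examples in Appendix \ref{app} show which features of the results cannot be improved.

\section{Preliminaries}\label{sec-prel}

Throughout, $d=n+1$. We write $z=(x,t)$ for points and $\zeta=(k,m)$ for frequencies in $\RR^n\times\RR$, and we set $\xi^{\sharp}:=(\xi,1)$ for $\xi\in\RR^n$. The Fourier transform is taken with the kernel $e^{-iz\cdot\zeta}$, and $\spec f$ is its support. The mean of $\psi$ over a cube $B$ is $\langle\psi\rangle_B$. A set is $\delta$-separated if its points are at mutual distance at least $\delta$. We shall use without comment that a $\delta/4$-separated subset of $\RR^n$ is a union of boundedly many $\delta$-separated sets.

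The Hardy spaces of the upper half-plane are $H^2$ and $H^{\infty}$, and $p_r(\sigma):=r/(\pi(r^2+\sigma^2))$ is the Poisson kernel. Recall from \cite[Chapter II]{Gar} that $\log|F(ir)|\leq\int p_r\log|F|$ for $F\in H^2$, and that for each bounded real function $\psi$ on $\RR$ there is an outer function $O\in H^{\infty}$ with $|O|^2=e^{-\psi}$ a.e. and $|O(t+ir)|^2=e^{-p_r*\psi(t)}$.

\subsection{Half-spaces on the torus}

We give $\TT^d=(\RR/2\pi\ZZ)^d$ its Haar probability measure and write $\|\cdot\|_s$ for the $L^s$ quasi-norm. The Newton polytope of a trigonometric polynomial $f$ is the convex hull of $\spec f$, and $V(f)$ is the set of its vertices.

By the theorem of M. Riesz and transference, the Fourier projection onto $\{v\in\ZZ^d\,|\,\nu\cdot v\geq0\}$ is bounded on $L^p(\TT^d)$, $1<p<\infty$, uniformly in $\nu\in\RR^d$. Assume that the coordinates of $\nu$ are rationally independent, and let $H_{\nu}$ be the multiplier $-i\operatorname{sgn}(\nu\cdot v)$. If $w\in L^2(\TT^d)$ is real and bounded from below, then $e^{-w-iH_{\nu}w}$ is bounded, has spectrum in $\{\nu\cdot v\geq0\}$ and has mean $e^{-\int w}$ (cf. \cite{HL}). Indeed, for trigonometric polynomials $w$ this follows from the exponential series, and the general case follows by passing to Fej\'er means. Hence, if $v$ minimises $\nu\cdot v$ on $\spec f$, then
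\begin{equation}\label{vertex}
\hat f(v)=e^{\int w}\int_{\TT^d}f(z)\,e^{-w(z)-iH_{\nu}w(z)}e^{-iv\cdot z}dz.
\end{equation}
Each vertex is the minimiser for an open set of vectors $\nu$. Taking $w=\psi/2$, we obtain
\begin{equation}\label{szego}
|\hat f(v)|^2\leq e^{\int\psi}\int_{\TT^d}|f|^2e^{-\psi},\quad v\in V(f),\ \psi\ \mbox{real and bounded}.
\end{equation}

\subsection{Cuttings}

We need the cutting lemma \cite{CF}, \cite[Section 6.5]{Mat} in the following form.

\begin{lemma}\label{cutting}
For each $n\geq1$ there is $C_n$ with the following property. Let $b\geq1$ and let a countable family of affine hyperplanes of $\RR^n$ carry nonnegative summable weights. Then $[-1,1]^n$ is a union of at most $C_nb^n$ simplices such that the hyperplanes which meet the interior of any one simplex carry at most the fraction $1/b$ of the total weight.
\end{lemma}

The usual statement concerns finite families and possibly unbounded simplices. To pass to the above form, discard a tail of small weight, approximate the other weights by rational multiplicities, intersect the cells with the cube and triangulate them.

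\section{Functions with one-sided spectrum: complex shifts, Poisson averages and the weighted estimate}\label{sec-weight}

We fix $\kappa\geq1$. In this section, $C$ and $c$ are positive constants which depend only on $n$ and $\kappa$, unless we say otherwise. All weights are bounded Borel functions.

\subsection{Complex shifts and Poisson averages}

For $n\geq0$, let $\FF_n$ be the set of real $\mathcal C^2$ functions $h$ on $\{\xi\in\RR^n\,|\,|\xi|\leq n+2\}$ with $\kappa^{-1}I\leq h''\leq\kappa I$. For $h\in\FF_n$, we set $\ell_{\xi}(\zeta):=h(\xi)+\xi^{\sharp}\cdot\zeta$ and
\[
\HH_h:=\{f\in L^2(\RR^{n+1})\,|\,\ell_{\xi}\geq0\ \mbox{on}\ \spec f\ \mbox{whenever}\ |\xi|\leq n+2\}.
\]
The condition $\ell_{\xi}\geq0$ on $\spec f$ means that $\sigma\mapsto e^{i\sigma h(\xi)}f(z+\sigma\xi^{\sharp})$ belongs to $H^2$ for a.e. $z$. We denote the value of this function at $\sigma=ir$ by $T_{\xi,r}f(z)$. Equivalently, $T_{\xi,r}:\HH_h\rightarrow\HH_h$ is the Fourier multiplier $e^{-r\ell_{\xi}}$. We also define
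\[
P_{\xi,r}\varphi(z):=\int_{\RR}\varphi(z+\sigma\xi^{\sharp})p_r(\sigma)d\sigma,\qquad M_{\xi,r}(x,t):=(\sqrt r\,x+rt\xi,\,rt).
\]

Let $v_0,\ldots,v_n$ be the vertices of a regular simplex inscribed in the unit sphere of $\RR^n$ ($v_0=0$ if $n=0$). The average over the tubes of length $r$ and width $\sqrt r$ in the direction $\xi^{\sharp}$ will be
\[
A_{\xi,r}:=\prod_{j=0}^nP_{\xi+v_j/\sqrt r,\,r/(n+1)}.
\]
Let $\alpha$ be the density of $\sum_j\sigma_jv_j^{\sharp}$, where the $\sigma_j$ are independent with density $p_{1/(n+1)}$. Then
\begin{equation}\label{kernel}
A_{\xi,r}\varphi(z)=\int_{\RR^{n+1}}\varphi(z+M_{\xi,r}w)\alpha(w)dw.
\end{equation}
In the basis $v_0^{\sharp},\ldots,v_n^{\sharp}$, the function $\alpha$ is a product of Cauchy densities. Therefore
\begin{equation}\label{alpha}
|\nabla\alpha|+|\nabla^2\alpha|\leq C\alpha,\qquad\int|w|^{1/2}\alpha(w)dw\leq C,\qquad0<\hat{\alpha}(\zeta)\leq e^{-c|\zeta|}.
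\end{equation}

We call a bounded function $\chi$ an \textit{analytic factor} if $\sigma\mapsto\chi(z+\sigma\xi^{\sharp})$ belongs to $H^{\infty}$ for all $z$ and all $|\xi|\leq n+2$. Examples are the $H^{\infty}$ functions of $t$ alone, the bounded functions with compact spectrum in the cone $\Gamma:=\{m\geq(n+2)|k|\}$, and their products. We fix a Schwartz function $\chi_0$ with compact spectrum in $\Gamma$ such that
\begin{equation}\label{chi0}
|\chi_0(z)|\geq1\quad\mbox{for}\ z\in\CC^{n+1},\ |z|\leq n+3;
\end{equation}
a suitable dilate of any such Schwartz function with value $2$ at the origin will do.

\begin{lemma}\label{basic}
Let $h\in\FF_n$, $f\in\HH_h$, $|\xi|\leq n+2$, $r>0$, and let $\varphi$ be a real weight.
\begin{itemize}
\item[$(i)$] $\int|T_{\xi,r}f|^2e^{-P_{\xi,r}\varphi}\leq\int|f|^2e^{-\varphi}$.
\item[$(ii)$] $\int|T_{\xi,r}f|^2e^{-A_{\xi,r}\varphi}\leq C\int|f|^2e^{-\varphi}$ if $|\xi|\leq1\leq r$.
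\item[$(iii)$] $\sum_{\xi\in\Xi}\|T_{\xi,r}f\|_{L^2}^2\leq C\|f\|_{L^2}^2$ if $\Xi$ is an $r^{-1/2}$-separated subset of the closed unit ball.
\item[$(iv)$] If $\chi$ is an analytic factor, then $\chi f\in\HH_h$ and $T_{\xi,r}(\chi f)(z)=\chi(z+ir\xi^{\sharp})T_{\xi,r}f(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\log|T_{\xi,r}f|\leq P_{\xi,r}\log|f|$. Convexity of the exponential gives $|T_{\xi,r}f|^2e^{-P_{\xi,r}\varphi}\leq P_{\xi,r}(|f|^2e^{-\varphi})$, and integration gives $(i)$. Since $\sum_jv_j=0$, the difference $\frac{r}{n+1}\sum_j\ell_{\xi+v_j/\sqrt r}-r\ell_{\xi}$ is a constant in $[0,\kappa/2]$. Thus $(ii)$ follows by applying $(i)$ $n+1$ times. For $(iii)$, fix $\zeta\in\spec f$ and let $\xi_*$ minimise $\xi\mapsto\ell_{\xi}(\zeta)$ on the unit ball. The minimum is nonnegative, so $\ell_{\xi}(\zeta)\geq|\xi-\xi_*|^2/(2\kappa)$ on the ball and $\sum_{\xi\in\Xi}e^{-2r\ell_{\xi}(\zeta)}\leq C$. Finally, $(iv)$ is the inclusion $H^{\infty}\cdot H^2\subseteq H^2$ on each line.
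\end{proof}

The next lemma passes from a cap of width $r^{-1/2}$ to the smaller caps inside it.

\begin{lemma}\label{rescale}
Let $n\geq1$, $h\in\FF_n$, $f\in\HH_h$, $4\leq r\leq r'/2$, $|\xi|\leq3/2$ and $|\xi'-\xi|\leq r^{-1/2}/2$. Set
\[
M:=M_{\xi,r},\qquad\varrho:=\frac{r'}{r}-1,\qquad\eta:=\frac{r'\sqrt r}{r'-r}(\xi'-\xi),\qquad\widetilde{\xi}:=\xi+\frac{\eta}{\sqrt r}.
\]
\begin{itemize}
\item[$(i)$] $|T_{\xi',r'}f|\leq C|T_{\widetilde{\xi},r'-r}T_{\xi,r}f|$.
\item[$(ii)$] $|\eta|\leq1$, and $\xi'\mapsto\eta$ maps $r'^{-1/2}$-separated sets to $\varrho^{-1/2}$-separated sets.
\item[$(iii)$] The function $h_1:=rh(\xi+\cdot/\sqrt r)$ is in $\FF_n$ and $g:=(T_{\xi,r}f)\circ M$ is in $\HH_{h_1}$. With $T_{\eta,\varrho}$ formed from $h_1$, and for any weight $\psi$,
\[
T_{\eta,\varrho}g=(T_{\widetilde{\xi},r'-r}T_{\xi,r}f)\circ M,\qquad A_{\eta,\varrho}(\psi\circ M)=(A_{\widetilde{\xi},r'-r}\psi)\circ M.
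\]
\end{itemize}
\end{lemma}

\begin{proof}
As $r\xi+(r'-r)\widetilde{\xi}=r'\xi'$, the function $r\ell_{\xi}+(r'-r)\ell_{\widetilde{\xi}}-r'\ell_{\xi'}$ is constant. Taylor's formula at $\xi'$ bounds it by $\frac{\kappa}{2}(r|\xi-\xi'|^2+(r'-r)|\widetilde{\xi}-\xi'|^2)\leq\kappa/4$, which proves $(i)$. Part $(ii)$ is a direct computation. For $(iii)$, observe that $|\xi|+(n+2)/\sqrt r\leq n+2$. Composition with $M$ sends the frequency $\zeta$ to ${}^tM\zeta$, and $h_1(\eta)+\eta^{\sharp}\cdot{}^tM\zeta=r\ell_{\xi+\eta/\sqrt r}(\zeta)$ for all $|\eta|\leq n+2$. The last identity follows from \eqref{kernel} and $M_{\xi,r}M_{\eta,\varrho}=M_{\widetilde{\xi},r'-r}$.
\end{proof}

\subsection{Weights which vary slowly across the tubes}

When a weight depends only on $t$, a single outer function serves all the caps and orthogonality is not disturbed. Here is a local version of this remark.

\begin{lemma}\label{slow}
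Let $n\geq1$, $h\in\FF_n$, $\varrho,\Lambda\geq1$, and let $\psi$ be continuous with $0\leq\psi\leq\Lambda$. Set $L:=9\Lambda\varrho$ and $\psi^*(x,t):=\max_{|y|_{\infty}\leq3L}\psi(x+y,t)$. For every $\varrho^{-1/2}$-separated subset $\Xi$ of the closed unit ball,
\[
\sum_{\eta\in\Xi}\int|T_{\eta,\varrho}g|^2e^{-P_{0,\varrho}\psi^*}\leq C\Lambda^n\int|g|^2e^{-\psi},\quad g\in\HH_h.
\]
\end{lemma}

\begin{proof}
Put $S(x):=\prod_{j=1}^n\frac{\sin(x_j/L)}{x_j/L}$ and $N:=\lceil\Lambda\rceil+1\leq3\Lambda$. Fix $x_0\in\RR^n$, let $\psi_0(t):=\max_{|y|_{\infty}\leq2L}\psi(x_0+y,t)$, and let $O$ be an outer function with $|O|^2=e^{-\psi_0}$. The spectrum of $S^N$ lies in $\{|k|\leq\sqrt n/\varrho\}$, so
\[
\chi(x,t):=S(x-x_0)^Ne^{i(n+2)\sqrt n\,t/\varrho}O(t)
\]
is an analytic factor. It satisfies $|\chi(x,t)|^2\leq S(x-x_0)^2e^{-\psi(x,t)}$. For $|x-x_0|_{\infty}\leq2L$ this holds by the definition of $\psi_0$, and otherwise it holds because $S(x-x_0)^{2N-2}\leq4^{-\Lambda}$.

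Let now $|x-x_0|_{\infty}\leq\varrho$ and $|\eta|\leq1$. The coordinates of $(x-x_0+i\varrho\eta)/L$ have modulus at most $2/(9\Lambda)$, whence $|S(x-x_0+i\varrho\eta)|^N\geq c$. Also $\psi_0\leq\psi^*(x,\cdot)$. Thus $|\chi(z+i\varrho\eta^{\sharp})|^2\geq ce^{-P_{0,\varrho}\psi^*(z)}$. Lemma \ref{basic} $(iii)$ and $(iv)$, applied to $\chi g$, give
\[
\sum_{\eta\in\Xi}\int_{|x-x_0|_{\infty}\leq\varrho}|T_{\eta,\varrho}g|^2e^{-P_{0,\varrho}\psi^*}dz\leq C\int S(x-x_0)^2|g|^2e^{-\psi}dz.
\]
Integration in $x_0$ yields the result, since $\int S^2=(\pi L)^n$.
\end{proof}

\subsection{The weighted estimate}

For $r,\Lambda\geq1$, let $G_n(r,\Lambda)$ be the least constant such that
\begin{equation}\label{defG}
\sum_{\xi\in\Xi}\int|T_{\xi,r}f|^2e^{-A_{\xi,r}\varphi}\leq G_n(r,\Lambda)\int|f|^2e^{-\varphi}
\end{equation}
for all $h\in\FF_n$, all $f\in\HH_h$, all weights $0\leq\varphi\leq\Lambda$ and all $r^{-1/2}$-separated subsets $\Xi$ of the closed unit ball of $\RR^n$.

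\begin{theorem}\label{thm-weight}
For every $\varepsilon>0$ there is $C_{\varepsilon}$, depending only on $n$, $\kappa$ and $\varepsilon$, such that $G_n(r,\Lambda)\leq C_{\varepsilon}\Lambda^{C_{\varepsilon}}r^{\varepsilon}$ for all $r,\Lambda\geq1$.
\end{theorem}

\begin{remark}
Analyticity alone, in the form of Lemma \ref{basic} $(ii)$, gives
\begin{equation}\label{trivial}
G_n(r,\Lambda)\leq Cr^{n/2}.
\end{equation}
Orthogonality alone gives $G_n(r,\Lambda)\leq Ce^{\Lambda}$. On the torus, $\Lambda$ will be a multiple of $\log r$, and then both bounds lose a power of $r$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-weight}]
We argue by induction on $n$; the case $n=0$ is contained in \eqref{trivial}. Let $n\geq1$. We work with parameters which satisfy
\begin{equation}\label{param}
Q\geq\max\{\Lambda,2\},\qquad X:=Q^{5n+3},\qquad R\geq X^6,\qquad R':=(Q+1)R,
\end{equation}
and we tile $\RR^{n+1}$ by cubes $B$ of side $R^2$. The following claim says that the step from $R$ to $R'$ costs almost nothing, as long as we only keep track of the means of the weights over these cubes.

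\medskip
\noindent\textbf{Claim.} Let $h\in\FF_n$, let $0\leq\varphi\leq\Lambda$, and let $\Xi'$ be an $R'^{-1/2}$-separated subset of the closed unit ball. There are weights $0\leq\psi_{\xi'}\leq\Lambda$, $\xi'\in\Xi'$, such that $\langle\psi_{\xi'}\rangle_B\leq\langle\varphi\rangle_B+C$ for every $B$ and
\begin{equation}\label{claim}
\sum_{\xi'\in\Xi'}\int|T_{\xi',R'}f|^2e^{-\psi_{\xi'}}\leq CW\int|f|^2e^{-\varphi},\quad f\in\HH_h,
\end{equation}
where $W:=\Lambda^nG_n(R,\Lambda)+X^{3n+2}(\log R)\,G_{n-1}(R/X^5,\Lambda)$.

\medskip
\noindent We first deduce the theorem from it.

\underline{STEP 1: a recursive inequality.} Set $R'':=R^5$ and $\varrho:=R''/R'-1\leq R^4/Q$. We show that
\begin{equation}\label{rec}
G_n(R^5,\Lambda)\leq CW\,G_n(\varrho,\Lambda).
\end{equation}
Let $\Theta$ be an $R''^{-1/2}$-separated subset of the closed unit ball. After splitting it into boundedly many parts, we may assume that each $\theta\in\Theta$ is assigned to a point $\xi'$ of an $R'^{-1/2}$-separated subset $\Xi'$ of the ball, with $|\theta-\xi'|\leq R'^{-1/2}/2$. Take the weights $\psi_{\xi'}$ from the Claim. For each $\xi'$, apply Lemma \ref{rescale} with $(\xi',R',\theta,R'')$ in place of $(\xi,r,\xi',r')$, and then \eqref{defG} at the scale $\varrho$ with the weight $\psi_{\xi'}\circ M_{\xi',R'}$. Summing over $\xi'$ by means of \eqref{claim}, we find
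\[
\sum_{\theta\in\Theta}\int|T_{\theta,R''}f|^2e^{-\widetilde A_{\theta}\psi_{\xi'}}\leq CW\,G_n(\varrho,\Lambda)\int|f|^2e^{-\varphi}.
\]
Here $\widetilde A_{\theta}:=A_{\widetilde{\theta},R''-R'}$ for a point $\widetilde{\theta}$ with $|\widetilde{\theta}-\theta|\leq\sqrt{R'}/R''$. So \eqref{rec} follows once we check that
\begin{equation}\label{compare}
\widetilde A_{\theta}\psi_{\xi'}\leq\widetilde A_{\theta}\varphi+C\quad\mbox{and}\quad\widetilde A_{\theta}\varphi\leq A_{\theta,R''}\varphi+C.
\end{equation}

By \eqref{kernel} and \eqref{alpha}, the logarithm of the kernel of $\widetilde A_{\theta}$ has gradient at most $CR^{-5/2}$. On each cube $B$, the kernel therefore equals its mean times $1+O(R^{-1/2})$. Hence $\widetilde A_{\theta}(\psi_{\xi'}-\varphi)\leq C+C\Lambda R^{-1/2}\leq C$. Next, $M_{\widetilde{\theta},R''-R'}^{-1}M_{\theta,R''}=I+E$ with $|E|\leq C\sqrt{R'/R''}\leq CR^{-1}$. By \eqref{alpha},
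\[
\det(I+E)\,\alpha(w+Ew)\geq\big(1-C|E|(1+|w|)\big)\alpha(w).
\]
Both kernels are probability densities, so their $L^1$ distance is at most
\[
C\int\min\{1,|E|(1+|w|)\}\alpha(w)dw\leq C|E|^{1/2}\leq C/\Lambda.
\]
This proves \eqref{compare}.

\underline{STEP 2: iteration.} Call $\gamma\in(0,n/2]$ admissible if $G_n(r,\Lambda)\leq C_{\gamma}\Lambda^{C_{\gamma}}r^{\gamma}$ for all $r,\Lambda\geq1$ and some $C_{\gamma}$. By \eqref{trivial}, $n/2$ is admissible. Let $\gamma$ be admissible, let $R\geq1$, and set
\[
\delta:=\frac{\gamma}{2(5n+3)(3n+2)},\qquad Q:=R^{\delta}.
\]
Then $X^{3n+2}=R^{\gamma/2}$ and $X^6\leq R$. Suppose that $Q\geq\max\{\Lambda,2\}$. The induction hypothesis gives $W\leq C'\Lambda^{C'}R^{\gamma}$, and \eqref{rec} gives
\[
G_n(R^5,\Lambda)\leq C''\Lambda^{C''}R^{(5-\delta)\gamma},
\]
with $C'$ and $C''$ depending also on $\gamma$. If instead $Q<\max\{\Lambda,2\}$, then $R\leq(2\Lambda)^{1/\delta}$ and a bound of the same form follows from \eqref{trivial}. Thus $\gamma(1-\delta/5)$ is admissible. Since $\delta$ is a fixed multiple of $\gamma$, repeating this produces admissible exponents which tend to $0$, and the theorem follows.

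\medskip
\noindent\textbf{Proof of Claim.} It suffices to find, for each fixed cube $B$, weights $0\leq\psi^B_{\xi'}\leq\Lambda$ which satisfy \eqref{claim} for all $f\in\HH_h$ and which satisfy the bound for the mean on this one cube. To see this, let $z_B$ be the centre of $B$ and apply the resulting inequality to $\chi_Bf$, where $\chi_B(z):=\chi_0((z-z_B)/R^2)$. As $R'\leq R^2$, Lemma \ref{basic} $(iv)$ and \eqref{chi0} give $|T_{\xi',R'}(\chi_Bf)|\geq|T_{\xi',R'}f|$ on $B$. Moreover $\sum_B|\chi_B|^2\leq C$. Summation over $B$ shows that the weights $\psi_{\xi'}:=\sum_B\mathbf 1_B\psi^B_{\xi'}$ are as required.

Fix $B$. We call $\KK\phi(z)=\int\phi(z+w)d\mu(w)$ a \textit{short average} if $\mu$ is a probability measure with $\int|w|^{1/2}d\mu\leq CQR^{1/2}$. A composition of two short averages is again one, with a larger $C$. Translation by $w$ changes $\langle\phi\rangle_B$ by at most $C(|w|/R^2)^{1/2}\sup|\phi|$. Hence, by \eqref{param}, every short average satisfies
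\begin{equation}\label{short}
|\langle\KK\phi\rangle_B-\langle\phi\rangle_B|\leq CX^{-2}\sup|\phi|.
\end{equation}

Let $\Xi$ be a maximal $R^{-1/2}/2$-separated subset of the closed unit ball. Assign each $\xi'\in\Xi'$ to a point $\xi\in\Xi$ with $|\xi'-\xi|\leq R^{-1/2}/2$, and call $\xi'$ a child of $\xi$. The measure
\[
d\omega(\zeta):=(2\pi)^{-d}|B|^{-1}|\widehat{\varphi\mathbf 1_B}(\zeta)|^2d\zeta
\]
has mass at most $\Lambda^2$. For $\xi\in\Xi$, define
\[
Z_{\xi}:=\{(k,m)\,|\,\sqrt R|k|\geq X^{-1},\ R|\xi\cdot k+m|\leq X\}.
\]
We distinguish two kinds of points $\xi$.

\underline{CASE 1: $\omega(Z_{\xi})\leq\Lambda^2X^{-2}$.} Write $M:=M_{\xi,R}$ and $\psi:=(A_{\xi,R}\varphi)\circ M$. Form $\psi^*$ as in Lemma \ref{slow} with $\varrho=Q$, so that $L\leq9Q^2$. To all children of $\xi$ we give the weight $\psi^B_{\xi'}:=(P_{0,Q}\psi^*)\circ M^{-1}$. By Lemmas \ref{rescale} and \ref{slow}, the children of $\xi$ contribute at most
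\[
C\Lambda^n\int|T_{\xi,R}f|^2e^{-A_{\xi,R}\varphi}
\]
to \eqref{claim}. The sum over $\xi$ is at most $C\Lambda^nG_n(R,\Lambda)\int|f|^2e^{-\varphi}$.

It remains to estimate the mean of the weight. Let $D:=\sqrt R|\nabla_xA_{\xi,R}\varphi|$, so that $|\nabla_x\psi|=D\circ M$. By \eqref{kernel} and \eqref{alpha}, we have $D\leq C\Lambda$ and $|\nabla^2\psi|\leq C\Lambda$. Thus the value of $|\nabla_x\psi(\cdot,t)|$ at any point exceeds its mean over the surrounding cube of side $1/(L\Lambda)$ by at most $C/L$. Together with the mean value theorem, this gives
\[
\psi^*(x,t)\leq\psi(x,t)+C+CL(L\Lambda)^n\int_{|y|_{\infty}\leq4L}|\nabla_x\psi(x+y,t)|dy.
\]
Since $L^{2n+1}\Lambda^n\leq CQ^{5n+2}$, there are short averages $\KK_1$ and $\KK_2$ such that
\begin{equation}\label{bump}
\psi^B_{\xi'}\leq\KK_1\varphi+C+CQ^{5n+2}\KK_2D.
\end{equation}
Again by \eqref{alpha},
\[
D\leq\sqrt R|\nabla_xA_{\xi,R}(\varphi\mathbf 1_B)|+C\Lambda A_{\xi,R}\mathbf 1_{\RR^d\setminus B}.
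\]
The mean of the last term over $B$ is at most $C\Lambda X^{-2}$, by \eqref{short}. The multiplier of $\sqrt R\nabla_xA_{\xi,R}$ has modulus $\sqrt R|k|\,\hat{\alpha}(\sqrt Rk,R(\xi\cdot k+m))$, which is at most $C$ everywhere and at most $C/X$ outside $Z_{\xi}$. The Cauchy--Schwarz inequality and Plancherel's theorem now give
\[
\langle D\rangle_B\leq C\big(\omega(Z_{\xi})+\Lambda^2X^{-2}\big)^{1/2}+C\Lambda X^{-2}\leq C\Lambda/X.
\]
As $Q^{5n+2}\Lambda\leq X$, we conclude from \eqref{bump} and \eqref{short} that $\langle\psi^B_{\xi'}\rangle_B\leq\langle\varphi\rangle_B+C$.

\underline{CASE 2: $\omega(Z_{\xi})>\Lambda^2X^{-2}$.} Given any nonempty collection of such points, integration of $\sum_{\xi}\mathbf 1_{Z_{\xi}}$ against $\omega$ produces a frequency $(k,m)$ which lies in $Z_{\xi}$ for at least the fraction $X^{-2}$ of the collection. These $\xi$ are within $X^2R^{-1/2}$ of the hyperplane $\{\xi\,|\,\xi\cdot k+m=0\}$. We remove them and repeat. Since $\Xi$ has at most $CR^{n/2}$ elements, the points of CASE 2 fall into at most $CX^2\log R$ groups, each within $X^2R^{-1/2}$ of a hyperplane.

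Consider one group. Translate its hyperplane so that it passes through a point of the group, and write it as $\xi_0+Y$, where $Y$ is a linear subspace, $\xi_0\perp Y$ and $|\xi_0|\leq1$. Set $r:=R/X^5\geq4$. As $X\geq256$, all children of the group are within $3X^2R^{-1/2}\leq r^{-1/2}/4$ of $\xi_0+Y$. Let $\Xi_0$ be a maximal $r^{-1/2}/4$-separated subset of the closed unit ball of $Y$. Each child is within $r^{-1/2}/2$ of $\xi_0+\eta$ for some $\eta\in\Xi_0$, and each $\eta$ serves at most $C(R'/r)^{n/2}\leq CX^{3n}$ children.

Let $e$ be a unit normal to $Y$, and slice $f$ by setting
\[
f_b(y,t):=f(y+t\xi_0+be,t),\quad y\in Y,\ t,b\in\RR.
\]
Identify $Y$ isometrically with $\RR^{n-1}$. Then $h_0(\eta):=h(\xi_0+\eta)$ belongs to $\FF_{n-1}$. A line of direction $\eta^{\sharp}$ in a slice is a line of direction $(\xi_0+\eta)^{\sharp}$ in $\RR^{n+1}$. Therefore $f_b\in\HH_{h_0}$ and $(T_{\xi_0+\eta,r}f)_b=T_{\eta,r}f_b$ for a.e. $b$. We apply \eqref{defG} in each slice and integrate in $b$ to obtain
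\[
\sum_{\eta\in\Xi_0}\int|T_{\xi_0+\eta,r}f|^2e^{-\KK_{\eta}\varphi}\leq CG_{n-1}(r,\Lambda)\int|f|^2e^{-\varphi}.
\]
Here $\KK_{\eta}$ is the operator $A_{\eta,r}$ acting within the slices, which is a short average. If the child $\xi'$ is served by $\eta$, then Lemma \ref{rescale} $(i)$ and Lemma \ref{basic} $(i)$ give
\[
\int|T_{\xi',R'}f|^2e^{-\psi^B_{\xi'}}\leq C\int|T_{\xi_0+\eta,r}f|^2e^{-\KK_{\eta}\varphi},\quad\mbox{where}\quad\psi^B_{\xi'}:=P_{\widetilde{\xi},R'-r}\KK_{\eta}\varphi.
\]
This weight is a short average of $\varphi$, so \eqref{short} gives the bound for its mean. All the groups together contribute at most $CX^{3n+2}(\log R)G_{n-1}(r,\Lambda)\int|f|^2e^{-\varphi}$ to \eqref{claim}. This proves the Claim, and with it the theorem.
\end{proof}

\section{Paley's inequality on the torus}\label{sec-torus}

\subsection{Curved bodies and the paraboloid}

\begin{theorem}\label{thm-curved}
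Let $d\geq2$ and $s,\varepsilon>0$.
\begin{itemize}
\item[$(i)$] Let $K\subseteq\RR^d$ be a convex body whose boundary is $\mathcal C^2$ and has positive curvature. There is $C=C(K,s,\varepsilon)$ such that, for all $\lambda\geq1$, all $y\in\RR^d$ and all trigonometric polynomials $f$ on $\TT^d$ with $\spec f\subseteq\lambda K+y$,
\begin{equation}\label{main}
\Big(\sum_{v\in\partial(\lambda K+y)\cap\ZZ^d}|\hat f(v)|^2\Big)^{1/2}\leq C\lambda^{\varepsilon}\|f\|_s.
\end{equation}
\item[$(ii)$] There is $C=C(d,s,\varepsilon)$ such that, if $\lambda\geq1$ and $\spec f\subseteq\{(k,m)\in\ZZ^d\,|\,|k|^2\leq m\leq\lambda^2\}$, then $(\sum_k|\hat f(k,|k|^2)|^2)^{1/2}\leq C\lambda^{\varepsilon}\|f\|_s$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $s\leq1$ and $\|f\|_s=1$. The number $N$ of frequencies of $f$ is at most $C\lambda^{d+1}$. From $\|f\|_{\infty}\leq\sqrt N\|f\|_2\leq\sqrt N\|f\|_{\infty}^{1-s/2}$ we get $\|f\|_{\infty}\leq N^{1/s}$.

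We first prove $(i)$. The function $F(z):=f(z/\lambda)$ is periodic with respect to a lattice and has spectrum in $K':=K+y/\lambda$. Split $\partial K'$ into boundedly many pieces and rotate. In this way it is enough to treat the set $V$ of those frequencies of $F$ on $\partial K'$ which have an inner normal $\xi^{\sharp}$ with $|\xi|\leq1$. Set
\[
h(\xi):=\max_{\zeta\in K'}(-\xi^{\sharp}\cdot\zeta).
\]
The hypothesis on $K$ implies that $h\in\FF_n$ for some $\kappa=\kappa(K)$, and that the boundary point with normal $\xi^{\sharp}$ is a Lipschitz function of $\xi$ on the unit ball. By construction, $\ell_{\xi}\geq0$ on $K'$, with equality at that point. Since $V$ is $\lambda^{-1}$-separated, the corresponding parameters $\xi$ form an $r^{-1/2}$-separated set $\Xi$ with $r=C\lambda^2$.

Let $\varphi:=2\log^+|F|$ and denote means over a period by $\langle\cdot\rangle$. Then $|F|^2e^{-\varphi}\leq1$, $\langle\varphi\rangle\leq2/s$ and $0\leq\varphi\leq\Lambda:=C\log(2\lambda)$. For $L>0$, the function $\chi_0(\cdot/L)F$ belongs to $\HH_h$, and its image under $T_{\xi,r}$ is $\chi_0((z+ir\xi^{\sharp})/L)F_{\xi}(z)$. Here $F_{\xi}$ is the trigonometric polynomial obtained by multiplying the coefficients of $F$ by $e^{-r\ell_{\xi}}$. We apply \eqref{defG}, divide by $L^d\|\chi_0\|_{L^2}^2$ and let $L\rightarrow\infty$. By Theorem \ref{thm-weight}, this gives
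\[
\sum_{\xi\in\Xi}\big\langle|F_{\xi}|^2e^{-A_{\xi,r}\varphi}\big\rangle\leq G_n(r,\Lambda)\leq C\lambda^{2\varepsilon}.
\]
Let $\zeta\in V$ correspond to $\xi$. The coefficients of $F$ and $F_{\xi}$ at $\zeta$ agree, and $\zeta$ is a vertex of the Newton polytope of $F_{\xi}$ because $K$ is strictly convex. As $\langle A_{\xi,r}\varphi\rangle=\langle\varphi\rangle$, inequality \eqref{szego} bounds the squared modulus of this coefficient by $e^{2/s}\langle|F_{\xi}|^2e^{-A_{\xi,r}\varphi}\rangle$. Summation over $V$ proves $(i)$.

For $(ii)$, run the same argument with $F(x,t):=f(x/(2\lambda),t/(4\lambda^2))$, $h(\xi):=|\xi|^2/4$ and $r:=\lambda^2$. The frequency $(k,|k|^2)$ of $f$ corresponds to $\xi=-k/\lambda$.
\end{proof}

\subsection{Arbitrary convex sets}

The next result needs no curvature and does not depend on the size of the spectrum.

\begin{theorem}\label{thm-general}
Let $d\geq2$, $d<q<\infty$ and $s>0$. There is $C=C(d,q,s)$ such that every trigonometric polynomial $f$ on $\TT^d$ satisfies
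\[
\Big(\sum_{v\in V(f)}|\hat f(v)|^q\Big)^{1/q}\leq C\|f\|_s.
\]
\end{theorem}

\begin{remark}
By passing to Fej\'er means, we obtain the same bound with $s=1$ for the coefficients of $f\in L^1(\TT^d)$ at the extreme points of any convex set which contains $\spec f$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-general}]
Assume that $\|f\|_s=1$ and let $p\in(1,2)$ be the exponent conjugate to $q$. The condition $q>d$ means that $n/q<1/p$. We can therefore fix $b>1$ so large that $(C_nb^n)^{1/q}<b^{1/p}$, with $C_n$ as in Lemma \ref{cutting}. After splitting $V(f)$ into $2d$ parts and permuting and reflecting the coordinates, we need only treat the set $V$ of those vertices which minimise $\xi^{\sharp}\cdot v$ on $\spec f$ for an open set of $\xi\in(-1,1)^n$.

For a simplex $\tau\subseteq\RR^n$ with nonempty interior, let $\Pi^{\pm}_{\tau}$ be the Fourier projections onto
\[
\{v\in\ZZ^d\setminus\{0\}\,|\,\pm\xi^{\sharp}\cdot v\geq0\ \mbox{for all}\ \xi\in\tau\}.
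\]
Let $\Pi_{\tau}$ be the projection onto the remaining nonzero frequencies. These are exactly the $v$ for which $\{\xi\,|\,\xi^{\sharp}\cdot v=0\}$ is a hyperplane that meets the interior of $\tau$. Apart from the origin, the first two sets are intersections of $d$ half-spaces. Hence all three projections are bounded on $L^p(\TT^d)$, uniformly in $\tau$. Moreover, $\Pi_{\tau}$ and $-i(\Pi^+_{\tau}-\Pi^-_{\tau})$ preserve real functions.

\underline{STEP 1: a tree of cut-offs.} We attach three real functions $\varphi_a,u_a,\widetilde u_a\in L^2(\TT^d)$ to each node $a$ of a rooted tree. At the root $o$, they are $\varphi_o:=\log^+|f|$ and $u_o=\widetilde u_o:=0$; notice that $\|\varphi_o\|_2\leq C$. Let $a$ have depth $j$. Give the hyperplane $\{\xi^{\sharp}\cdot v=0\}$ the weight $|\hat{\varphi}_a(v)|^2$ and apply Lemma \ref{cutting}. Each of the resulting simplices $\tau$ defines a child $a'$ of $a$, with
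\begin{gather*}
\varphi_{a'}:=\big(\Pi_{\tau}\varphi_a-(j+1)^{-2}\big)_+,\qquad u_{a'}:=u_a+\varphi_a-\Pi_{\tau}\varphi_a,\\
\widetilde u_{a'}:=\widetilde u_a-i(\Pi^+_{\tau}-\Pi^-_{\tau})\varphi_a.
\end{gather*}
There are at most $(C_nb^n)^j$ nodes of depth $j$. We have $\|\varphi_{a'}\|_2^2\leq\|\Pi_{\tau}\varphi_a\|_2^2\leq b^{-1}\|\varphi_a\|_2^2$. Because of the truncation, we also have $\|\varphi_{a'}\|_p^p\leq(j+1)^{2(2-p)}\|\Pi_{\tau}\varphi_a\|_2^2$. Consequently, at depth $j$,
\begin{equation}\label{decay}
\|\varphi_a\|_2\leq Cb^{-j/2},\qquad\|\varphi_a\|_p\leq C\delta_j,\quad\mbox{where}\quad\delta_j:=(j+1)^2b^{-j/p}.
\end{equation}

Set $w_a:=u_a+\varphi_a$ and $F_a:=fe^{-w_a-i\widetilde u_a}$. Then
\[
w_{a'}-w_a=\varphi_{a'}-\Pi_{\tau}\varphi_a\geq-(j+1)^{-2},\qquad\|w_{a'}-w_a\|_p+\|\widetilde u_{a'}-\widetilde u_a\|_p\leq C\delta_j.
\]
It follows that $w_a\geq\log^+|f|-2$ and $\int w_a\leq C$ at every node. In particular $|F_a|\leq e^2$. Since $|e^{z_1}-e^{z_2}|\leq|z_1-z_2|\max\{|e^{z_1}|,|e^{z_2}|\}$ for complex $z_1$ and $z_2$, we deduce that
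\begin{equation}\label{incr}
\|F_{a'}-F_a\|_p\leq C\delta_j.
\end{equation}

\underline{STEP 2: summation along the branches.} For each $v\in V$, choose $\xi$ in the corresponding open set so that the coordinates of $\xi^{\sharp}$ are rationally independent and $\xi$ lies on the boundary of none of the countably many simplices above. Let $o=a_0,a_1,\ldots$ be a branch all of whose simplices contain $\xi$. By induction on $j$, we have $H_{\xi^{\sharp}}u_{a_j}=\widetilde u_{a_j}$. Formula \eqref{vertex} with $w=w_{a_j}$ therefore gives
\[
|\hat f(v)|\leq C\Big|\int_{\TT^d}F_{a_j}e^{-iH_{\xi^{\sharp}}\varphi_{a_j}}e^{-iv\cdot z}dz\Big|\leq C|\hat F_{a_j}(v)|+C\|\varphi_{a_j}\|_2.
\]
Letting $j\rightarrow\infty$ and using \eqref{decay}, we arrive at
\[
|\hat f(v)|\leq C|\hat F_o(v)|+C\sum_{j\geq0}|\hat F_{a_{j+1}}(v)-\hat F_{a_j}(v)|.
\]
We take the $\ell^q(V)$ norm and, in the $j$-th term, group the vertices according to the node $a_{j+1}$. The Hausdorff--Young inequality and \eqref{incr} bound the result by $C+C\sum_{j\geq0}(C_nb^n)^{(j+1)/q}\delta_j$. The series converges by the choice of $b$.
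\end{proof}

\section{Applications}\label{sec-appl}

Below, $K$ is as in Theorem \ref{thm-curved} and $\lambda\geq1$. In the plane, the dual form of \eqref{yudin} is an interpolation theorem for bounded functions \cite{Yudin,Fou}. We begin with its counterpart in higher dimensions.

\begin{corollary}
For every sequence $a$ on $\partial(\lambda K)\cap\ZZ^d$ there is $H\in L^{\infty}(\TT^d)$ such that $\hat H=a$ on $\partial(\lambda K)\cap\ZZ^d$, $\hat H=0$ in the interior of $\lambda K$ and $\|H\|_{\infty}\leq C(K,\varepsilon)\lambda^{\varepsilon}\|a\|_{\ell^2}$.
\end{corollary}

\begin{proof}
By \eqref{main}, the functional $f\mapsto\sum_v\hat f(v)\overline{a_v}$ has norm at most $C\lambda^{\varepsilon}\|a\|_{\ell^2}$ on the subspace of $L^1(\TT^d)$ of functions with spectrum in $\lambda K$. Extend it by the Hahn--Banach theorem and write the extension as $f\mapsto\int f\overline H$.
\end{proof}

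When $K$ is the unit ball, \eqref{main} says that an eigenfunction of the Laplacian cannot be made small by adding eigenfunctions of lower energy.

\begin{corollary}
If $-\Delta u=\lambda^2u$ on $\TT^d$ and $g$ is a linear combination of eigenfunctions with eigenvalues smaller than $\lambda^2$, then $\|u+g\|_s\geq c(d,s,\varepsilon)\lambda^{-\varepsilon}\|u\|_2$ for all $s,\varepsilon>0$.
\end{corollary}

Lastly, nonzero integers have modulus at least $1$, so both theorems give lower bounds of Littlewood type with power growth.

\begin{corollary}\label{cor-int}
Let $f$ be a trigonometric polynomial on $\TT^d$ with integer coefficients and let $s,\varepsilon>0$. The Newton polytope of $f$ has at most $C(d,s,\varepsilon)\|f\|_s^{d+\varepsilon}$ vertices. If $\spec f\subseteq\lambda K$ and $N$ frequencies of $f$ lie on $\partial(\lambda K)$, then $\|f\|_s\geq c(K,s,\varepsilon)\lambda^{-\varepsilon}\sqrt N$.
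\end{corollary}

\appendix
\section{The sharpness of the exponents in Theorems \ref{thm-curved} and \ref{thm-general}}\label{app}

\begin{proposition}
Let $d\geq3$ and let $K$ be the closed unit ball.
\begin{itemize}
\item[$(i)$] For $s\leq2$, the $\ell^2$ norm in \eqref{main} cannot be replaced by an $\ell^q$ norm with $q<2$, and the power of $N$ in Corollary \ref{cor-int} cannot be raised.
\item[$(ii)$] Without the hypothesis on the spectrum, \eqref{main} fails for $s=1$ and $\varepsilon<(d-2)/2$.
\item[$(iii)$] In Theorem \ref{thm-general}, $\|f\|_s$ cannot be replaced by the Mahler measure $\exp\int\log|f|$, whatever the finite exponent $q$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $|v|^2$ is an integer for $v\in\ZZ^d$, the pigeonhole principle gives arbitrarily large $\lambda$ for which the sphere $|v|=\lambda$ has $N\geq c\lambda^{d-2}$ lattice points. The function $f=\sum_{|v|=\lambda}e^{iv\cdot z}$ has $\|f\|_s\leq\sqrt N$, while its coefficients have $\ell^q$ norm $N^{1/q}$. This proves $(i)$. A Fej\'er kernel of sufficiently high order has $L^1$ norm $1$ and coefficients at least $1/2$ on this sphere, which proves $(ii)$. For $(iii)$, take $f(z)=\prod_{j=1}^J(1+e^{i(z_1+jz_2)})$. Every factor has Mahler measure $1$, and hence so does $f$. Its Newton polytope is a sum of $J$ pairwise nonparallel segments in a plane, so it has $2J$ vertices, and the coefficient at each of them is $1$.
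\end{proof}

\begin{thebibliography}{99}

\bibitem{Bam} K. Bampouras, \textit{Helson inequality, Hankel operators, and weak factorization on Paley--Wiener spaces of convex domains}, preprint, arXiv:2609.10730.

\bibitem{BP} K. Bampouras and K.-M. Perfekt, \textit{Boundary-weighted Fourier inequalities for convex domains}, preprint, arXiv:2608.19806.

\bibitem{B84} J. Bourgain, \textit{New Banach space properties of the disc algebra and $H^{\infty}$}, Acta Math. \textbf{152} (1984), 1--48.

\bibitem{BD} J. Bourgain and C. Demeter, \textit{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. \textbf{182} (2015), 351--389.

\bibitem{BG} J. Bourgain and L. Guth, \textit{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. \textbf{21} (2011), 1239--1295.

\bibitem{CF} B. Chazelle and J. Friedman, \textit{A deterministic view of random sampling and its use in geometry}, Combinatorica \textbf{10} (1990), 229--249.

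\bibitem{Cohen} A. Cohen, \textit{Fractal uncertainty in higher dimensions}, Ann. of Math. \textbf{202} (2025).

\bibitem{Cooke} R. Cooke, \textit{A Cantor--Lebesgue theorem in two dimensions}, Proc. Amer. Math. Soc. \textbf{30} (1971), 547--550.

\bibitem{CDW} A. Cushman, C. Demeter and S. Wu, \textit{Near optimal three-fold additive energy bound for points on convex curves}, preprint, arXiv:2608.12316.

\bibitem{DR} G. De Philippis and F. Rindler, \textit{On the structure of $\mathcal A$-free measures and applications}, Ann. of Math. \textbf{184} (2016), 1017--1039.

\bibitem{Fou} J. J. F. Fournier, \textit{Discrete Fourier restriction theorems in two dimensions}, arXiv:1407.3019.

\bibitem{Gar} J. B. Garnett, \textit{Bounded analytic functions}, Springer, New York, 2007.

\bibitem{GSW} L. Guth, N. Solomon and H. Wang, \textit{Incidence estimates for well spaced tubes}, Geom. Funct. Anal. \textbf{29} (2019), 1844--1863.

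\bibitem{HL} H. Helson and D. Lowdenslager, \textit{Prediction theory and Fourier series in several variables}, Acta Math. \textbf{99} (1958), 165--202.

\bibitem{Lossless} \textit{Lossless subcritical decoupling for positively curved hypersurfaces}, preprint, arXiv:2612.48329.

\bibitem{Mat} J. Matou\v{s}ek, \textit{Lectures on discrete geometry}, Springer, New York, 2002.

\bibitem{Paley} R. E. A. C. Paley, \textit{On the lacunary coefficients of power series}, Ann. of Math. \textbf{34} (1933), 615--616.

\bibitem{Yudin} V. A. Yudin, \textit{Multidimensional versions of Paley's inequality}, Math. Notes \textbf{70} (2001), 860--865.

\bibitem{Zyg} A. Zygmund, \textit{On Fourier coefficients and transforms of functions of two variables}, Studia Math. \textbf{50} (1974), 189--201.

\end{thebibliography}

\end{document}
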